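\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ind}{ind}

\title{Sharp Bounds for Partite Saturation of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $sat(n,k,r)$ be the least number of edges in a maximal $K_r$-free subgraph of the complete $k$-partite graph with parts of size $n$. Gir\~ao, Kittipassorn and Popielarz showed that $sat(n,k,r)=\alpha(k,r)n+o(n)$ for an integer $\alpha(k,r)\ge k(2r-4)$. We prove that
\[
\alpha(k,r)=k(2r-4)\qquad\text{for all } r\ge 4 \text{ and } k\ge r+10,
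\]
and that $\alpha(k,r)\le k(2r-4)+50k$ for all $k\ge r\ge 3$. On the diagonal the additive term has the correct order: $\alpha(r,r)=r(2r-4)+\Theta(r)$, whereas the previous bounds were about $2r^2$ and $3r^2$. We also show that $sat(n,k,r)-\alpha(k,r)n$ is always constant for large $n$. Our constructions solve a problem and disprove two conjectures of the above authors.
\end{abstract}

\section{Introduction}

A graph is \emph{$H$-saturated} if it contains no copy of $H$ and acquires one whenever a new edge is added. Tur\'an's problem concerns the densest such graphs on $n$ vertices, and the saturation problem concerns the sparsest. The latter goes back to Zykov~\cite{Zykov} and to Erd\H os, Hajnal and Moon~\cite{EHM}, who showed that the sparsest $K_r$-saturated graph has $(r-2)n-\binom{r-1}{2}$ edges.

The same question can be asked inside any host graph, by allowing only edges of the host. Complete bipartite hosts were treated by Bollob\'as~\cite{Bollobas} and Wessel~\cite{Wessel}. Here the host is complete $k$-partite. A graph with a fixed partition into $k$ independent sets is \emph{$K_r$-partite-saturated} if it is $K_r$-free and every new edge between two different parts creates a $K_r$. For $k\ge r\ge3$, we write $sat(n,k,r)$ for the least number of edges in such a graph with all parts of size $n$. Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} introduced this function and determined it for $r=3$ and large $n$. Roberts~\cite{Roberts} did so for $k=r=4$ and asked about $k=r\ge5$.

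The best general results that we know of are due to Gir\~ao, Kittipassorn and Popielarz~\cite{GKP}. They define $\alpha(k,r)$ as the minimum of $\sum_{x\in X}d(x)$, where $G$ ranges over $K_r$-partite-saturated $k$-partite graphs with parts of any sizes, and $X$ over independent sets of $G$ with exactly one vertex in each part. They prove that $sat(n,k,r)=\alpha(k,r)n+o(n)$ and
\begin{equation}\label{eq:old}
k(2r-4)\le\alpha(k,r)\le
\begin{cases}
(k-1)(4r-k-6)&\text{for } r\le k\le 2r-3,\\
(k-1)(2r-3)&\text{for } k\ge 2r-3.
\end{cases}
\end{equation}
They show that the lower bound is attained when $k=2r-3$, when $k\ge2r-2$ and $r$ is even, and when $k\ge 2r-1$ and $r\equiv2\pmod 3$, and in these cases they reduce the error $o(n)$ to $O(1)$. They pose the problem of finding $\alpha(k,r)$ for $k\ge 2r-2$ and $r\equiv1,3\pmod 6$, and conjecture that the upper bound is the true value for $5\le r\le k\le 2r-4$.

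We begin by showing that $sat(n,k,r)$ is eventually a linear function of $n$, for every $k$ and $r$.

\begin{theorem}\label{thm:sat}
For $k\ge r\ge3$, there is an integer $c(k,r)$ such that
\[
sat(n,k,r)=\alpha(k,r)n+c(k,r)
\]
for all sufficiently large $n$.
\end{theorem}

Our main result concerns the slope. The lower bound in \eqref{eq:old} turns out to be close to the truth everywhere, and equal to it once $k$ exceeds $r$ by a constant.

\begin{theorem}\label{thm:alpha}
For $k\ge r\ge3$,
\begin{enumerate}[label={$(\roman*)$}]
\item $\alpha(k,r)\le k(2r-4)+50k$.
\item $\alpha(k,r)=k(2r-4)$ if
$\begin{cases}
k\ge r+10\text{ and } r\ge4,\text{ or}\\
k\ge 2r-2\text{ and } r\ge6.
\end{cases}$
\item $\alpha(r,r)\ge r(2r-4)+r-2$ for $r\ge4$.
\end{enumerate}
\end{theorem}

Part $(i)$ gives $\alpha(k,r)=(2+o(1))kr$ as $r\to\infty$, uniformly in $k\ge r$. The two sides of \eqref{eq:old} differ by a factor of about $3/2$ near the diagonal. Part $(ii)$ needs no divisibility condition and solves the problem mentioned above, since $\alpha(k,3)=3(k-1)$ is already known. Both parts disprove the conjecture; in fact, Proposition~\ref{prop:beta} below shows that it fails whenever $r<k<2r-4$. Part $(iii)$ improves the bound $\alpha(r,r)\ge r(2r-4)+1$ of~\cite{GKP}, and contains the bounds $\alpha(4,4)\ge18$ and $\alpha(5,5)\ge33$ obtained there by case analysis. It also shows that the term $50k$ in $(i)$ cannot be replaced by $o(k)$, and that $(ii)$ does not extend to $k=r$.

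In terms of saturation numbers, the two theorems read as follows.

\begin{corollary}
\begin{enumerate}[label={$(\roman*)$}]
\item For $k$ and $r$ as in Theorem~\ref{thm:alpha}$(ii)$, $sat(n,k,r)=k(2r-4)n+O(1)$ as $n\to\infty$.
\item For $r\ge4$, $(2r^2-3r-2)n-O(1)\le sat(n,r,r)\le(2r^2+46r)n+O(1)$ as $n\to\infty$.\qed
\end{enumerate}
\end{corollary}

We do not determine $\alpha(k,r)$ exactly in every case. For each $r$, at most ten values of $k$ remain, and they are listed in Section~\ref{sec:conclude}.

Following~\cite{GKP}, we call a pair of vertices \emph{admissible} if they lie in different parts. We write $[m]=\{1,\dots,m\}$, and we put $s=r-2$ throughout.

We prove Theorem~\ref{thm:sat} in Section~\ref{sec:sat}. In Section~\ref{sec:bound} we pass to the complement graph and prove Theorem~\ref{thm:alpha}$(i)$. Sections~\ref{sec:exact} and~\ref{sec:diagonal} contain the proofs of parts $(ii)$ and $(iii)$, and Section~\ref{sec:conclude} discusses what is left open.

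\section{Proof of Theorem~\ref{thm:sat}}\label{sec:sat}

Day~\cite{Day} proved the analogous statement for $K_r$-saturated graphs of prescribed minimum degree. We adapt Calbet's proof~\cite{Calbet} of Day's theorem. It uses the skew two families theorem of Frankl~\cite{Frankl}: if $A_1,B_1,\dots,A_m,B_m$ are sets of size at most $d$, with $A_t\cap B_t=\emptyset$ for all $t$ and $A_t\cap B_{t'}\ne\emptyset$ for all $t<t'$, then $m\le\binom{2d}{d}$.

\begin{lemma}\label{lem:core}
Let $G$ be a $K_r$-partite-saturated $k$-partite graph and let $d\ge1$. There is a set $U$ of at most $kd\binom{2d}{d}$ vertices such that, if $xz$ is an edge with $d(x)\le d$ and $z\notin U$, then $z$ has more than $d$ neighbors in $U$.
\end{lemma}

\begin{proof}
Let $U_1=\emptyset$. As long as some edge $x_tz_t$ violates the conclusion for $U_t$, put $U_{t+1}=U_t\cup N(x_t)$. It suffices to show that $z_t$ lies in any given part for at most $\binom{2d}{d}$ values of $t$.

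For these $t$, the sets $A_t=N(x_t)\setminus N(z_t)$ and $B_t=N(z_t)\cap U_t$ are disjoint and have size at most $d$. If $t<t'$, then $N(x_t)\subset U_{t'}$ and $z_{t'}\notin U_{t'}$, so $x_tz_{t'}$ is a non-edge. It is admissible because $z_t$ and $z_{t'}$ lie in the same part. Hence $N(x_t)\cap N(z_{t'})\subset B_{t'}$ contains a $K_{r-2}$. This clique does not lie inside $N(z_t)$, as $G$ is $K_r$-free. So $A_t\cap B_{t'}\ne\emptyset$, and Frankl's theorem applies.
\end{proof}

Write $\alpha=\alpha(k,r)$. It is shown in~\cite{GKP} that $sat(n,k,r)\le\alpha n+\alpha^2$ for $n>\alpha$. Let $n$ be large, let $G$ attain $sat(n,k,r)$, and apply Lemma~\ref{lem:core} with $d=2\alpha+1$. Let $L$ be the set of vertices outside $U$ of degree at most $d$. By the lemma, $L$ is independent. Moreover, a vertex outside $U\cup L$ has at least $d+1$ neighbors outside $L$: this follows from the lemma if it has a neighbor in $L$, and from its degree otherwise.

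Put $w(v)=d(v)$ for $v\in L$ and $w(v)=\alpha+1$ for $v\notin U\cup L$. Let $v_i$ minimize $w$ among the vertices of the $i$th part outside $U$. Then
\[
\alpha n+\alpha^2\ge e(G)\ge\sum_{v\notin U}w(v)\ge(n-|U|)\sum_{i=1}^k w(v_i).
\]
As $n$ is large, $\sum_i w(v_i)\le\alpha$, and so every $v_i$ lies in $L$. The definition of $\alpha$ now gives $\sum_i d(v_i)=\alpha$, whence $sat(n,k,r)\ge\alpha n-\alpha|U|$. Duplicating each $v_i$ within its part keeps the graph $K_r$-partite-saturated, so $sat(n+1,k,r)\le sat(n,k,r)+\alpha$. Thus the integer sequence $sat(n,k,r)-\alpha n$ is bounded below and eventually non-increasing, and therefore eventually constant.\qed

\section{Bounding \texorpdfstring{$\alpha(k,r)$}{alpha(k,r)}}\label{sec:bound}

Our constructions are easier to describe in the complement of $G-X$. Let $F$ be a graph whose vertex set $Y$ is partitioned into $k$ cliques $Y_i$, possibly empty, which we again call \emph{parts}. For $S\subset Y$, let $\ind(S)$ be the independence number of $F[S]$. An \emph{$(s,k)$-system} consists of such a graph and a set $N_i\subset Y\setminus Y_i$ for each part, such that
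\begin{enumerate}[label={(S\arabic*)}]
\item $\ind(Y)\le s+1$, and
\item $\ind(N_i\cap N_j)=s$ for all $i$ and $j$, including $i=j$.
\end{enumerate}
A vertex $y$ \emph{extends} $N_i$ if $\ind(N_i\cup\{y\})=s+1$. We may always \emph{add an empty part} to a system, assigning to it any one of the existing sets $N_i$.

\begin{lemma}\label{lem:system}
Suppose that, in an $(s,k)$-system, at most $t_i$ vertices of $Y\setminus Y_i$ fail to extend $N_i$, for each $i$. Then $\alpha(k,s+2)\le\sum_i t_i$.
\end{lemma}

\begin{proof}
Take the complement of $F$, and add to each part $Y_i$ a vertex $x_i$ with neighborhood $N_i$. This $k$-partite graph is $K_{s+2}$-free by (S1) and (S2). Add admissible edges until it is $K_{s+2}$-partite-saturated. No edge $x_ix_j$ is added, by (S2), and no edge $x_iy$ is added if $y$ extends $N_i$. So the $x_i$ remain independent and $d(x_i)\le t_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alpha}\texorpdfstring{$(i)$}{(i)}}

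We construct an $(s,s+2)$-system with parts $Y_0,Y_1,\dots,Y_{s+1}$. Let
\[
D=\{-3,-2,-1,0,1,2,4,7\}.
\]
The only multiples of $3$ in $D$ are $0$ and $-3$, and the only multiples of $4$ are $0$ and $4$. The negative elements of $D$ represent all residues modulo $3$, and the positive ones all residues modulo $4$.

Take a vertex $(j,p)$ for each $j\in[s]$ and $p\in j+D$. We call $j$ its \emph{slot} and $p$ its \emph{position}. It lies in $Y_p$ if $p\in[s]$, in $Y_0$ if $p\le0$, and in $Y_{s+1}$ if $p>s$. For each $(j,p)$ with $p\ne j$, take one more vertex $z(j,p)$, called a \emph{guard}. It lies in $Y_{s+1}$ if $p<j$, and in $Y_0$ if $p>j$. Make each part, each slot and the set of all guards into a clique. In addition, join $z(j,p)$ to
\begin{itemize}
\item every $(j,q)$ with $q\notin\{j,p\}$;
\item every vertex with position $q\le0$ and $q\equiv p\pmod3$, if $p<j$;
\item every vertex with position $q>s$ and $q\equiv p\pmod4$, if $p>j$.
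\end{itemize}
For $0\le v\le s+1$, let $N_v$ consist of $(j,j)$ and $(j,j-3)$ for each slot $j<v$, of $(j,j)$ and $(j,j+4)$ for each slot $j>v$, and, if $v\in[s]$, of the fourteen vertices $(v,p)$ and $z(v,p)$ with $p\ne v$. Then $N_v\cap Y_v=\emptyset$.

\begin{lemma}
This is an $(s,s+2)$-system.
\end{lemma}

\begin{proof}
The slots and the set of guards are $s+1$ cliques covering $Y$, which gives (S1). Suppose that $N_v$ contains an independent set $I$ of size $s+1$. Then $I$ meets every slot and contains a guard $z(v,p)$, so its vertex in slot $v$ is $(v,p)$. Assume that $p<v$. Whenever $I$ has a vertex with position $q\in[v-1]$ in a slot other than $q$, it avoids $(q,q)$ and so contains $(q,q-3)$. Starting from $q=p$, we reach a vertex of $I$ whose position is non-positive and congruent to $p$ modulo $3$. It is adjacent to $z(v,p)$, a contradiction. If $p>v$, we argue in the same way with steps of $+4$. So $\ind(N_v)\le s$.

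Now let $u<v$. In slot $j$, choose $(j,j-3)$ if $j\le u$ and $j\equiv u\pmod 3$, choose $(j,j+4)$ if $j\ge v$ and $j\equiv v\pmod4$, and choose $(j,j)$ otherwise. These $s$ vertices lie in $N_u\cap N_v$ and in distinct parts, so they are independent. This proves (S2).
\end{proof}

\begin{lemma}\label{lem:few}
For $v\in[s]$, at most $2s+38$ vertices of $Y$ fail to extend $N_v$.
\end{lemma}

\begin{proof}
A \emph{route} is a sequence of distinct integers $v=p_0,p_1,\dots,p_t$ with all $p_i-p_{i-1}\in D$, in which $p_t$ is the only term outside $[s]$. It determines an independent set of size $s$, consisting of the vertices $(p_{i-1},p_i)$ and of $(j,j)$ for every other slot $j$. This set avoids $Y_{s+1}$ if $p_t\le0$, and avoids $Y_0$ if $p_t>s$. Each sequence below is stopped at its first term outside $[s]$.

Let $(j,q)\notin N_v$ with $j,q<v$. Then $q\not\equiv j\pmod3$. Choose $p\in\{v-1,v-2,v-3\}$ with $p\equiv j\pmod 3$, so that $p\ge j$. Then
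\[
v,\ p,\ p-3,\ \dots,\ j,\ q,\ q-3,\ \dots
\]
is a route, and its independent set lies in $N_v\cup\{(j,q)\}$. The last term is non-positive and not congruent to $p$ modulo $3$, so we may add $z(v,p)$ to this set. Hence $(j,q)$ extends $N_v$.

Let $(j,q)\notin N_v$ with $j,q>v$ and $j\ne v+3$. Then $q\not\equiv j\pmod4$, and there is $p\in\{v+1,v+2,v+4,v+7\}$ with $p\le j$ and $p\equiv j\pmod4$. The route $v,p,p+4,\dots,j,q,q+4,\dots$ and the guard $z(v,p)$ show that $(j,q)$ extends $N_v$.

Next, consider a guard $z(j,q)$ with $j\ne v$. If $q<j$, take the route $v,p,p-3,\dots$, where $p\in\{v-1,v-2,v-3\}$ is congruent to neither $j$ nor $q$ modulo $3$. If $q>j$, take $v,p,p+4,\dots$, where $p\in\{v+1,v+2,v+4\}$ is congruent to neither $j$ nor $q$ modulo $4$. The resulting independent set lies in $N_v$, contains $(j,j)$, and contains no neighbor of $z(j,q)$. So $z(j,q)$ extends $N_v$.

The vertices not covered by these cases are the $2s+12$ vertices of $N_v$, the vertex $(v,v)$, at most $1+2+4+7=14$ vertices $(j,q)$ with $j<v\le q$, at most $1+2+3=6$ with $q\le v<j$, and at most $5$ others in slot $v+3$.
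\end{proof}

Every guard extends $N_0$ and $N_{s+1}$, since it can be added to $\{(j,j):j\in[s]\}$. So at most $8s$ vertices fail to extend each of these two sets. Add $k-r$ empty parts and assign $N_1$ to them. Since $s\le k-2$, Lemmas~\ref{lem:system} and~\ref{lem:few} give
\[
\alpha(k,r)\le(k-2)(2s+38)+16s=2sk+38(k-2)+12s\le 2sk+50k,
\]
as required.\qed

\subsection{Remark on \texorpdfstring{$\beta_2$}{beta 2}}

The upper bound in \eqref{eq:old} comes from the inequality $\alpha(k,r)\le(k-1)\beta_2(k,r-1)$ of~\cite{GKP}. In our language, $\beta_2(k,r-1)$ is the least order of a graph $F$, partitioned into $k$ cliques, whose independence number is $s$ and remains $s$ when any two parts are deleted. The inequality is Lemma~\ref{lem:system} with $N_i=Y\setminus Y_i$. It is conjectured in~\cite{GKP} that $\beta_2(k,r-1)=4r-k-6$ for $r\le k\le2r-4$. This is false as well.

\begin{proposition}\label{prop:beta}
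For $k\ge r\ge3$, we have $\beta_2(k,r-1)\le 2r-4+\left\lceil\frac{r-2}{k-r+1}\right\rceil$. This is less than $4r-k-6$ whenever $r<k<2r-4$.
\end{proposition}

\begin{proof}
Put $e=k-s-1$ and $t=\lceil s/e\rceil$, and write $s=m_1+\dots+m_t$ with $1\le m_i\le e$. Take $t$ disjoint cycles, the $i$th having vertices labeled $0,1,\dots,2m_i$ in order. Each vertex with an odd label forms a part, and for $0\le j\le e$ the vertices labeled $2j$ form a part. Making these $k$ parts into cliques gives a graph of order $2s+t$ and independence number $s$.

Delete two parts. Suppose first that at most one cycle loses an odd vertex. That cycle loses at most two vertices, so it keeps its independence number, and in the other cycles we take the odd vertices. Otherwise, we have deleted the vertex $2j+1$ of one cycle and the vertex $2j'+1$ of another, with $j\le j'$. In the first cycle, take the even vertices below $2j+1$ and the odd ones above it. In the second, take the odd vertices below $2j'+1$ and the even ones above it. Take the odd vertices in all other cycles. In both cases we obtain an independent set of size $s$.

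If $r<k<2r-4$, then $2\le e\le s-2$. Hence $e(s-e)\ge s$ and $2s+t\le3s-e=4r-k-7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:alpha}\texorpdfstring{$(ii)$}{(ii)}}\label{sec:exact}

Call an $(s,k)$-system \emph{exact} if, for every $i$, we have $|N_i|=2s$ and every vertex of $Y\setminus N_i$ extends $N_i$. Adding empty parts preserves exactness. So, by Lemma~\ref{lem:system} and the lower bound in \eqref{eq:old}, an exact $(s,k_0)$-system shows that $\alpha(k,r)=k(2r-4)$ for all $k\ge k_0$.

For $p\in\{2,3\}$, a \emph{$p$-block} is a cycle on $\mathbb Z_{3p}$, and its \emph{classes} $A,B,C$ are the residue classes modulo $3$. We need two facts about blocks.
\begin{enumerate}[label={(B\arabic*)}]
\item The independence number of a $p$-block is $p+1$. Each class is independent and any two classes induce a matching with $p$ edges, so an independent set of size $p+1$ meets all three classes.
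\item Every vertex $y$ lies in an independent set of size $p+1$ containing no other vertex of its class, namely $\{y,y+2,y+4\}$ for $p=2$ and $\{y,y+2,y+4,y+7\}$ for $p=3$.
\end{enumerate}
Thus a $p$-block with singleton parts is an exact $(p,3p)$-system, if we assign to each vertex the union of the two classes not containing it. These two systems are the cases $r=4,5$ of the construction in~\cite{GKP}. We shall combine many blocks by letting them share parts. The difficulty is that every block must be able to contribute an extra vertex to an independent set, while by (S1) no two blocks may do so together.

\subsection{A chain of blocks}

\begin{proposition}\label{prop:chain}
For every $m\ge1$, there is an exact $(2m,2m+12)$-system in which some $N_i$ is disjoint from six parts.
\end{proposition}

Define maps $\lambda,\rho:\mathbb Z\to\mathbb Z$ by the table below, which also records their compositions. Arrange the residues modulo $9$ in the array on the right.
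\[
\begin{array}{c|cc|cc}
j\bmod 3&\lambda(j)&\rho(j)&\lambda(\rho(j))&\rho(\lambda(j))\\ \hline
0&j-5&j+5&j-3&j+2\\
1&j-4&j+7&j-1&j+1\\
2&j-8&j+4&j-1&j-3
\end{array}
\qquad\qquad
\begin{pmatrix}0&8&4\\7&3&2\\5&1&6\end{pmatrix}
\]
The \emph{row} and \emph{column} of an integer are those of its residue in this array. The map $\lambda$ preserves rows and $\rho$ preserves columns. Two distinct integers differing by less than $9$ cannot share both a row and a column, so $\rho$ changes the row and $\lambda$ changes the column. In the rest of this subsection, congruences are modulo $3$.

\medskip\noindent\textbf{The parts.}
We group the $2m+12$ parts into $m+6$ pairs, called \emph{cells}. There is one cell for each $j\in[m]$, one \emph{left cell} for each row, and one \emph{right cell} for each column. The cell of an integer $j\le0$ is the left cell of its row, and the cell of an integer $j>m$ is the right cell of its column.

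For each $j\in[m]$, take a $2$-block with classes $A_j,B_j,C_j$. Place these classes in the cells of $j$, $\lambda(j)$ and $\rho(j)$ respectively, with one vertex in each part of the cell. For $u\in\Omega=[m]\cup\{-\infty,+\infty\}$, let
\[
W_u=\bigcup_{j\ne u}A_j\cup\bigcup_{j\le u}B_j\cup\bigcup_{j\ge u}C_j.
\]
This set consists of two classes from every block. In the role of the sets $N_i$, we assign $W_u$ to the parts in the cell of $u\in[m]$, $W_{-\infty}$ to the six parts in the left cells, and $W_{+\infty}$ to the six parts in the right cells. Every part is disjoint from the set assigned to it.

\medskip\noindent\textbf{The edges.}
We first list the independent sets that we need, and then join all pairs of classes that they allow. Let
\[
L(j)=\{j,\lambda(j),\lambda^2(j),\dots\}\cap[m]\quad\text{and}\quad R(j)=\{j,\rho(j),\rho^2(j),\dots\}\cap[m]
\]
for $j\in[m]$, and let $L(j)=R(j)=\emptyset$ for $j\notin[m]$. We say that $u$ is \emph{near} $f$ if $u\ne f$ and $\lambda(f)<u<\rho(f)$. Such a $u$ is \emph{exceptional} in the following three cases:
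\begin{itemize}
\item $u>f$ and $u$ is in the column of $f$, which means that $f\not\equiv0$ and $u=f+2$;
\item $u<f$ and $u$ is in the row of $f$, which means that $f\equiv0$ and $u=f-1$, or $f\equiv2$ and $u=f-4$;
\item $f\equiv2$ and $u=f-3$.
\end{itemize}
A \emph{pattern} is one of the following pairs $(P,Q)$ of subsets of $[m]$. For $u<v$ in $\Omega$, there is the pattern $(L(u),R(v))$, of type 0. For $f\in[m]$ and $u\in\Omega$, there is one pattern $\Pi(f,u)$, given by this table.
\[
\begin{array}{c|l|l|l}
\text{type}&\text{condition}&P&Q\\ \hline
1&u>\rho(f)&L(f)\cup L(\rho(f))&\{f\}\cup R(u)\\
2&u<\lambda(f)&\{f\}\cup L(u)&R(f)\cup R(\lambda(f))\\
3&u\in\{\lambda(f),f,\rho(f)\}&L(f)&R(f)\\
4&u\text{ near }f&L(f)\cup L(u)&R(f)\\
5&u\text{ near }f&L(f)&R(f)\cup R(u)
\end{array}
\]
For $u$ near $f$ we use type 4 if $u<f$ and type 5 if $u>f$, unless $u$ is exceptional, in which case we make the opposite choice. Inspecting the exceptional cases, we see that
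\begin{equation}\label{eq:near}
\begin{aligned}
&\text{in type 4, $u$ and $f$ lie in different rows and $\lambda(u)<f$;}\\
&\text{in type 5, $u$ and $f$ lie in different columns and $\rho(u)>f$.}
\end{aligned}
\end{equation}
It follows that $P\cap Q=\{f\}$ in types 1--5, while $P\cap Q=\emptyset$ in type 0.

A pattern \emph{uses} $B_j$ if $j\in P$, uses $C_j$ if $j\in Q$, and uses $A_j$ if $j$ lies in both or neither of $P$ and $Q$. So $\Pi(f,u)$ uses all three classes of block $f$ and one class of every other block, and a pattern of type 0 uses one class of every block. Two classes from different blocks \emph{clash} if no pattern uses both. Let $F$ be the union of the blocks together with all edges between clashing classes.

\begin{lemma}\label{lem:pattern}
Every pattern $(P,Q)$ has the following properties.
\begin{enumerate}[label={$(\roman*)$}]
\item If $h<g$ lie in $P$ and in the same row, then $h\le\lambda(g)$. If $h<g$ lie in $Q$ and in the same column, then $g\ge\rho(h)$.
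\item If $g\in P$ and $\lambda(g)\in[m]$, then $A_{\lambda(g)}$ is not used. If $h\in Q$ and $\rho(h)\in[m]$, then $A_{\rho(h)}$ is not used.
\item If $h\in Q$, $g\in P$ and $h<g$, then one of the following holds:
\begin{enumerate}[label={$(\alph*)$}]
\item $g=\rho(h)$ or $h=\lambda(g)$;
\item $h$ and $g$ are in the same column and $g<\rho(h)$;
\item $h$ and $g$ are in the same row and $h>\lambda(g)$;
\item $g\equiv2$ and $h=g-3$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
In $(i)$ and $(ii)$ we treat $P$; the arguments for $Q$ are symmetric.

$(i)$ Each set $L(j)$ has this property and lies in one row. In types 0, 3 and 5, $P$ is such a set. In types 1 and 4, it is the union of two such sets lying in different rows. In type 2, it consists of $L(u)$ and an element $f$ with $\lambda(f)>u$.

$(ii)$ We have $\lambda(g)\in P$, except for $g=f$ in type 2, where $\lambda(g)\in Q$. In types 1--5 we also have $\lambda(g)\ne f$, since no element of $P$ larger than $f$ is in the row of $f$. So $\lambda(g)$ lies in exactly one of $P$ and $Q$.

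$(iii)$ There is no such pair in types 0 and 3, nor in types 4 and 5 unless $u$ is exceptional. If $u$ is exceptional, then $\{h,g\}=\{f,u\}$ by \eqref{eq:near}, and the three exceptional cases give $(b)$, $(c)$ and $(d)$. In type 1, we have $h=f$ and $g\in L(\rho(f))$, so $g=\rho(f)$ because $\lambda(\rho(f))<f$. In type 2, we have $g=f$ and $h\in R(\lambda(f))$. If $f\not\equiv2$, then $\rho(\lambda(f))>f$, so $h=\lambda(f)$. If $f\equiv2$, the iterates of $\rho$ from $\lambda(f)$ are $f-3,f+1,\dots$, so $h$ is $\lambda(f)$ or $f-3$.
\end{proof}

\begin{lemma}\label{lem:clash}
Any two classes in the same cell clash, and any two blocks contain a pair of clashing classes.
\end{lemma}

\begin{proof}
The three classes of a block lie in different cells, and so do the classes $A_j$. If $B_h$ and $B_g$ share a cell, with $h<g$, then $h$ and $g$ are in the same row, and either $\lambda(g)=\lambda(h)$ or $\lambda(g)\le0$. So $\lambda(g)<h$, and the classes clash by Lemma~\ref{lem:pattern}$(i)$. The same goes for $C_h$ and $C_g$. By Lemma~\ref{lem:pattern}$(ii)$, $A_j$ clashes with every other class in its cell. If $C_h$ and $B_g$ share a cell, then $h<\rho(h)=\lambda(g)<g$. This rules out $(a)$--$(d)$, so these classes clash too.

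Now consider blocks $h<g$. If none of $(a)$--$(d)$ holds, then $C_h$ clashes with $B_g$. In case $(a)$ the blocks have classes in a common cell. By Lemma~\ref{lem:pattern}$(i)$, $C_h$ clashes with $C_g$ in case $(b)$, and $B_h$ clashes with $B_g$ in case $(c)$.

In case $(d)$ we claim that $B_h$ clashes with $B_g$. Suppose that $h,g\in P$ for some pattern. Since $h\equiv g\equiv2$ and no value of $\lambda$ is congruent to $2$, the pair $\{h,g\}$ must be $\{f,\rho(f)\}$ in type 1, or $\{f,u\}$ in type 2 or 4. In types 1 and 2 these numbers differ by at least $4$. In type 4 we would have $f\equiv2$ and $u=f\pm3$, but both of these choices give a pattern of type 5.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
By Lemma~\ref{lem:clash}, every part is a clique of $F$. By the same lemma and (B1), an independent set has three vertices in at most one block, which gives (S1). Also, $|W_u|=4m$ and $\ind(W_u)\le2m$ by (B1). For $u<v$, the classes used by $(L(u),R(v))$ form an independent set of size $2m$ in $W_u\cap W_v$. This gives (S2).

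Finally, let $y\notin W_u$ lie in block $f$, and let $(P,Q)=\Pi(f,u)$. In every type, the elements of $P\setminus\{f\}$ are at most $u$, the elements of $Q\setminus\{f\}$ are at least $u$, and $u\in P\cup Q$ if $u\in[m]$. So the classes used outside block $f$ lie in $W_u$. Together with the triple through $y$ given by (B2), they form an independent set of size $2m+1$ in $W_u\cup\{y\}$. Hence the system is exact, and $W_{+\infty}$ is disjoint from six parts.
\end{proof}

\subsection{Attaching a block}

The chain deals with even $r$. For the remaining cases we use the following operation.

\begin{lemma}\label{lem:attach}
Let $p\in\{2,3\}$. If there is an exact $(s,k)$-system in which some $N_i$ is disjoint from $2p$ parts, then there is an exact $(s+p,k+p)$-system in which some $N_i$ is disjoint from $p$ parts.
\end{lemma}

\begin{proof}
Say $N_1$ is disjoint from $2p$ parts. Take a new $p$-block with classes $A,B,C$. Put one vertex of $B\cup C$ in each of these parts, and let each vertex of $A$ form a new part. Join each old vertex $y\in Y\setminus N_1$ to all of $C$ if it shares a part with a vertex of $C$, and to all of $B$ otherwise. The parts are then cliques. There are no edges between $A$ and $Y$, or between $N_1$ and the new block.

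Assign $N_1\cup B\cup C$ to the new parts, $N_1\cup A\cup C$ to the parts meeting $B$, and $N_i\cup A\cup B$ to every other part $Y_i$. Each of these sets avoids its own part, has size $2(s+p)$, and has independence number at most $s+p$. The intersection of any two of them contains either $A$ and some $N_i\cap N_j$, or a class of the block and some $N_1\cap N_i$. This gives (S2).

An independent set of size $s+p+2$ would have $s+1$ vertices in $Y$, one of them outside $N_1$. It would also have $p+1$ vertices in the block, and so would meet both $B$ and $C$. This is impossible, so (S1) holds.

It remains to show that a vertex $y$ outside an assigned set $N$ extends it. Let $N\cap Y=N_i$. If $y$ is in the block, combine (B2) with an independent set of size $s$ in $N_1\cap N_i$. If $y\in Y$, take an independent set of size $s+1$ in $N_i\cup\{y\}$. When $A\subset N$, add $A$ to it. Otherwise $N=N_1\cup B\cup C$, and we add whichever of $B$ and $C$ is not joined to $y$.
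\end{proof}

We can now finish the proof of Theorem~\ref{thm:alpha}$(ii)$. For $k\ge r+10$, we need an exact $(s,s+12)$-system for each $s\ge2$. For even $s$ this is Proposition~\ref{prop:chain}. For odd $s\ge5$, attach a $3$-block to the chain with $m=(s-3)/2$. For $s=3$, add empty parts to a single $3$-block.

For $k\ge2r-2$, we show that for each $s\ge2$ other than $3$ there is an exact $(s,2s+2)$-system in which some $N_i$ is disjoint from two parts. For $s=2$, take a $2$-block. For $s=5$, take a $3$-block, add one empty part, and attach a $2$-block. To pass from $s$ to $s+2$, add two empty parts and attach a $2$-block.\qed

\section{The diagonal case \texorpdfstring{$\alpha(r,r)$}{alpha(r,r)}}\label{sec:diagonal}

Let $r\ge4$, let $G$ be a $K_r$-partite-saturated graph with parts $V_1,\dots,V_r$, and let $X=\{x_1,\dots,x_r\}$ be independent, with $x_i\in V_i$. Let $F$ be the complement of $G-X$, and put $Y_i=V_i\setminus X$ and $N_i=N_G(x_i)$. From now on, adjacency and independence refer to $F$.

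Since $G$ is $K_r$-free, $\ind(N_i)\le s$. Since it is saturated, every vertex of $F$ outside $N_i\cup Y_i$ extends $N_i$, and for $i\ne j$ we can fix an independent set $I_{ij}=I_{ji}\subset N_i\cap N_j$ of size $s$. This set has exactly one vertex in each $Y_\ell$ with $\ell\ne i,j$. Call $i$ \emph{tight} if $|N_i|=2s$. We shall show that at most two indices are tight.

\subsection{The structure of a tight neighborhood}

The first step is a standard matching form of a lemma of Hajnal~\cite{Hajnal}; we include the proof.

\begin{lemma}\label{lem:matching}
For every $i$, the graph $F[N_i]$ has a matching $M_i$ with $s$ edges. In particular, $|N_i|\ge2s$.
\end{lemma}

\begin{proof}
Write $\Gamma(S)$ for the set of neighbors of $S$ in $N_i$. By Hall's theorem applied to any $I_{ij}$, it suffices to show that $|\Gamma(S)|\ge|S|$ for all independent $S\subset N_i$. Let $S$ be a minimal counterexample, and choose $j$ such that $S$ meets $Y_j$. Then $S'=S\cap I_{ij}$ is a proper subset of $S$, so
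\[
|I_{ij}\cap\Gamma(S)|\le|\Gamma(S)|-|\Gamma(S')|<|S|-|S'|.
\]
Hence $(I_{ij}\setminus\Gamma(S))\cup S$ is an independent subset of $N_i$ with more than $s$ vertices, a contradiction.
\end{proof}

For tight $i$, the matching $M_i$ is perfect. Let $T_i$ be the multigraph on $[r]\setminus\{i\}$ with an edge $\ell\ell'$ for each edge of $M_i$ between $Y_\ell$ and $Y_{\ell'}$.

\begin{lemma}\label{lem:tree}
Let $i$ be tight and let $\ell\ne i$.
\begin{enumerate}[label={$(\roman*)$}]
\item $T_i$ is a tree, and $I_{i\ell}$ takes from each edge of $M_i$ the endpoint whose part is farther from $\ell$ in $T_i$.
\item Every edge of $F$ between $Y_\ell$ and $I_{i\ell}$ belongs to $M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $I$ be any independent set of size $s$ in $N_i\setminus Y_\ell$. It contains one endpoint of each edge of $M_i$, and one vertex of each part other than $Y_i$ and $Y_\ell$. So the component of $T_i$ containing $\ell$ has one edge fewer than it has nodes. This holds for every $\ell$, and $T_i$ has $s+1$ nodes and $s$ edges, so $T_i$ is a tree. Removing leaves other than $\ell$ one at a time shows that $I$ consists of the farther endpoints. In particular, $I=I_{i\ell}$.

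$(ii)$ Let $y\in Y_\ell$. If $y\notin N_i$, then $y$ extends $N_i$, so $I_{i\ell}\cup\{y\}$ is independent by the uniqueness just proved. If $y\in N_i$, let $y'\in Y_{\ell'}$ be its partner in $M_i$. By $(i)$, $I_{i\ell'}=(I_{i\ell}\setminus\{y'\})\cup\{y\}$, so $y'$ is the only neighbor of $y$ in $I_{i\ell}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $i,j,u$ be distinct, with $i$ and $j$ tight. Then the vertex of $I_{iu}$ in $Y_j$ is adjacent to the vertex of $I_{ju}$ in $Y_i$.
\end{lemma}

\begin{proof}
Root $T_i$ at $j$ and $T_j$ at $i$, with parent maps $\pi$ and $\sigma$ respectively. For $v\ne i,j$, let $a_v$ be the vertex of $I_{ij}$ in $Y_v$. By Lemma~\ref{lem:tree}$(i)$, its partner $b_v$ in $M_i$ lies in $Y_{\pi(v)}$, and its partner $c_v$ in $M_j$ lies in $Y_{\sigma(v)}$. Let $S_v$ consist of $v$ and its descendants in $T_i$. Then $I_{i\ell}$ contains $b_v$ if $\ell\in S_v$, and contains $a_v$ otherwise.

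Call $v$ \emph{shared} if $b_v=c_v$; in this case $\pi(v)=\sigma(v)\notin\{i,j\}$. If $v$ is not shared and $\sigma(v)\ne i$, then $a_vc_v$ is an edge outside $M_i$, so $a_v\notin I_{i\sigma(v)}$ by Lemma~\ref{lem:tree}$(ii)$. Therefore
\begin{equation}\label{eq:down}
\sigma(v)\in S_v\cup\{i\}\qquad\text{whenever $v$ is not shared.}
\end{equation}

The paths from $u$ to the roots of $T_i$ and $T_j$ agree up to the first node $w$ that is not shared. Let $P\ni j$ and $Q\ni i$ be the sets of nodes after $w$ on these two paths. We claim that $Q\subset S_w\cup\{i\}$. For the first node of $Q$, this is \eqref{eq:down}. Suppose that $v\in Q\cap S_w$, and note that $v\ne w$. If $v$ is shared then $\sigma(v)=\pi(v)\in S_w$, and otherwise $\sigma(v)\in S_v\cup\{i\}\subset S_w\cup\{i\}$. The claim follows by induction. In particular, $P\cap Q=\emptyset$.

Take the vertex of $I_{iu}$ in $Y_\ell$ for each $\ell\in P$, and the vertex of $I_{ju}$ in $Y_\ell$ for each $\ell\notin P\cup\{u\}$. These are $s+1$ vertices of $N_u$, so two of them are adjacent. The sets $I_{iu}$ and $I_{ju}$ are independent and agree on all parts indexed outside $P\cup Q$. So this edge joins some $y\in I_{iu}\cap Y_\ell$ with $\ell\in P$ to some $z\in I_{ju}\cap Y_{\ell'}$ with $\ell'\in Q$.

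We have $y=b_v$ for some $v\in P\cup\{w\}$. If $\ell'\ne i$, then $\ell'\in S_w\subset S_v$, so $y\in I_{i\ell'}$. Lemma~\ref{lem:tree}$(ii)$ then gives $z=a_v$, which is impossible as $v\notin Q$. Hence $\ell'=i$. Exchanging the roles of $i$ and $j$ gives $\ell=j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alpha}\texorpdfstring{$(iii)$}{(iii)}}

Suppose that $1$, $2$ and $3$ are tight, and let $(i,j,\ell)$ denote any ordering of them. Write $y_\ell$ for the vertex of $I_{ij}$ in $Y_\ell$. By Lemma~\ref{lem:two}, $y_i$ is adjacent to $y_j\in I_{\ell i}$. By Lemma~\ref{lem:tree}$(ii)$, we have $y_iy_j\in M_\ell$, and $y_i$ is the only neighbor of $y_j$ in $Y_i$.

Write $i\to j$ if $y_j\in I_{i4}$. Since $y_jy_\ell\in M_i$, exactly one of $i\to j$ and $i\to\ell$ holds. If $i\to j$, then Lemma~\ref{lem:two} with $u=4$ shows that the vertex of $I_{j4}$ in $Y_i$ is adjacent to $y_j$. This vertex must be $y_i$, so $j\to i$. Thus the relation $\to$ is a perfect matching on three elements, a contradiction.

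So at most two indices are tight, and Lemma~\ref{lem:matching} gives $\sum_i|N_i|\ge r(2s+1)-2=r(2r-4)+r-2$.\qed

\section{Concluding remarks}\label{sec:conclude}

Together with the results of~\cite{GKP}, Theorem~\ref{thm:alpha} determines $\alpha(k,r)$ except when $r\ge5$ and $r\le k\le\min\{r+9,2r-4\}$, and except for $\alpha(8,5)\in\{48,49\}$. In the first range we know it only to within $50k$. We have no reason to think that the constants $10$ and $50$ are optimal.

\begin{problem}
Find the least $d$ such that $\alpha(k,r)=k(2r-4)$ for all sufficiently large $r$ and all $k\ge r+d$.
\end{problem}

Our results give $1\le d\le10$. On the diagonal we have found the order of the second term of $\alpha(r,r)$, but not its coefficient.

\begin{problem}
Does $\big(\alpha(r,r)-r(2r-4)\big)/r$ converge as $r\to\infty$? If so, what is the limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bollobas}
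B.~Bollob\'as, \emph{On a conjecture of Erd\H os, Hajnal and Moon}, Amer. Math. Monthly, 74 (1967), pp.~178--179.

\bibitem{Calbet}
A.~Calbet, \emph{$K_r$-saturated graphs and the two families theorem}, Electron. J. Combin., 31 (2024), Paper 4.68.

\bibitem{Day}
A.~N. Day, \emph{Saturated graphs of prescribed minimum degree}, Combin. Probab. Comput., 26 (2017), pp.~201--207.

\bibitem{EHM}
P.~Erd\H os, A.~Hajnal, and J.~W. Moon, \emph{A problem in graph theory}, Amer. Math. Monthly, 71 (1964), pp.~1107--1110.

\bibitem{FJPW}
M.~Ferrara, M.~S. Jacobson, F.~Pfender, and P.~S. Wenger, \emph{Graph saturation in multipartite graphs}, J. Comb., 7 (2016), pp.~1--19.

\bibitem{Frankl}
P.~Frankl, \emph{An extremal problem for two families of sets}, European J. Combin., 3 (1982), pp.~125--127.

\bibitem{GKP}
A.~Gir\~ao, T.~Kittipassorn, and K.~Popielarz, \emph{Partite saturation of complete graphs}, SIAM J. Discrete Math., 33 (2019), pp.~2346--2359; arXiv:1708.01607.

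\bibitem{Hajnal}
A.~Hajnal, \emph{A theorem on $k$-saturated graphs}, Canad. J. Math., 17 (1965), pp.~720--724.

\bibitem{Roberts}
B.~Roberts, \emph{Partite saturation problems}, J. Graph Theory, 85 (2017), pp.~429--445.

\bibitem{Wessel}
W.~Wessel, \emph{\"Uber eine Klasse paarer Graphen, I}, Wiss. Z. Tech. Hochsch. Ilmenau, 12 (1966), pp.~253--256.

\bibitem{Zykov}
A.~A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S., 24 (1949), pp.~163--188.

\end{thebibliography}

\end{document}
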